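\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Definitions and Notation}
\newtheorem{const}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\sO}{\mathscr O}
\newcommand{\sI}{\mathscr I}
\newcommand{\sB}{\mathscr B}
\newcommand{\sL}{\mathscr L}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bH}{\mathbb H}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\Om}{\underline{\Omega}}
\newcommand{\myR}{\mathcal R}
\newcommand{\cdh}{\mathrm{cdh}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title{DB pairs and log canonical singularities in positive characteristic}
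\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J17, 14B05, 14G17}

\begin{abstract}
Complex log canonical singularities are Du~Bois. We show that, from dimension four on, no lower bound on the characteristic makes this true in characteristic $p$. For every prime $p$ there is a log canonical fourfold with trivial canonical class that is not Du~Bois. Furthermore, every wild finite quotient singularity, and every quotient of a smooth variety by a $1$-foliation, is locally a retract of a log canonical variety and its only non-klt center. The vanishing predicted by the theory of Du~Bois pairs holds in all of these examples.
\end{abstract}

\maketitle

\section{Introduction}

Log canonical singularities are neither rational nor Cohen--Macaulay in general. Over $\bC$ their cohomology is nevertheless under control, because they are Du~Bois (or DB) by a theorem of Koll\'ar and Kov\'acs \cite{KK10}. Building on this, Kov\'acs introduced DB pairs and proved a vanishing theorem \cite[Theorem~1.2]{Kov11}. For a log resolution $\pi\colon Y\to X$ of a $\bQ$-factorial log canonical variety it reads
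\[
\myR^i\pi_*\sO_Y(-E_{\rm lc})=0\quad\text{for } i>0, \tag{$*$}
\]
where $E_{\rm lc}$ is the sum of the exceptional divisors of discrepancy $-1$.

It is natural to ask how much of this theory survives in characteristic $p$. Experience with klt singularities suggests an answer. These need not be rational, but in the known examples either $p$ is small or the dimension grows with $p$ \cite{CT19,Kov18,Tot19}, and klt threefolds are rational for $p>5$ \cite{HW19,ABL22}. So one might expect log canonical singularities of dimension $d$ to be DB as soon as $p$ is large compared to $d$. The purpose of this article is to show that this is false for every $d\geq4$ and every $p$.

In section~\ref{sec:db} we discuss the two usual candidates for the complex $\Om^0_X$ in characteristic $p$ and find an obstruction to the DB property that applies to both. Section~\ref{sec:cones} contains a construction of log canonical singularities from actions of finite group schemes, and section~\ref{sec:van} proves $(*)$ for them. In section~\ref{sec:centers} we use this to realize a large class of singularities as non-klt centers.

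\begin{thm}\label{thm:centers}
Let $V$ be a smooth affine variety with $\omega_V\simeq\sO_V$ over an algebraically closed field of characteristic $p>0$. Let $\Sigma$ be either the quotient of $V$ by a finite group, or a normal affine variety with $\sO(V)^p\subseteq\sO(\Sigma)\subseteq\sO(V)$. Then there is a normal affine variety $X$ containing $\Sigma$ as a closed subvariety, such that
\begin{enumerate}
\item $K_X\sim_\bQ0$, $X$ is log canonical, and $\Sigma$ is its only non-klt center;
\item there is a retraction $X\to\Sigma$;
\item there is a log resolution $\pi\colon Y\to X$ whose exceptional set is a smooth prime divisor $Z=\pi^{-1}\Sigma$, and $\sI_{\Sigma\subseteq X}\simeq\myR\pi_*\sO_Y(-Z)$.
\end{enumerate}
\end{thm}

In characteristic zero a minimal non-klt center of a log canonical variety has rational singularities. In characteristic $p$, by contrast, every normal hypersurface $z^p=g(x_1,\dots,x_r)$ occurs. The main result is proved in section~\ref{sec:main} by making a suitable choice of $g$.

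\begin{thm}\label{thm:main}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $d\geq4$ and $n\geq3$ be integers. There is a normal affine $k$-variety $X$ of dimension $d$ with the following properties.
\begin{enumerate}
\item $X$ is log canonical, $K_X\sim0$, and $X$ has a log resolution for which $(*)$ holds. If $k=\overline{\bF}_p$, then $X$ is $\bQ$-factorial.
\item $X$ is not DB, and $\sO_X\to\Om^0_X$ does not even have a left inverse. More precisely, for some closed subset $N\subset X$ the kernel of $H^2_N(X,\sO_X)\to\bH^2_N(X,\Om^0_X)$ has dimension at least $\binom{n-1}{2}$.
\item There is an ideal $J\subset\sO(X)$ with two generators such that the integral closure of $J^n$ is not contained in $J$.
\end{enumerate}
\end{thm}

Part (3) expresses the failure without reference to $\Om^0_X$. On a complex DB variety every ideal $J$ with two generators satisfies $\overline{J^3}\subseteq J$ \cite{MMRS25}. For log canonical fourfolds in a fixed characteristic $p$, no exponent can take the place of $3$.

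Over $\bC$, the last assertion of Theorem~\ref{thm:centers}(3) says precisely that $(X,\Sigma)$ is a DB pair. Kov\'acs obtains such statements from the fact that $X$ and $\Sigma$ are both DB. In the examples of Theorem~\ref{thm:main} the statement about the pair is true although neither $X$ nor $\Sigma$ is DB. This suggests that in positive characteristic the notion for pairs is the more robust one. It also shows that a proof of $(*)$ in dimension at least four cannot follow the route taken over $\bC$. For threefolds, $(*)$ is studied by Ajit and Bhutani \cite{AB26}, and related vanishing theorems by Kawakami \cite{Kaw26}.

The closest earlier work is due to Koll\'ar \cite{Kol23}. Using ruled surfaces over elliptic curves and cones, he found in every characteristic log canonical fourfold pairs that are Cohen--Macaulay while their log canonical centers are not. The idea that elliptic curves produce pathologies in a dimension independent of $p$ comes from there. Here there is no boundary, and the pathology concerns the normal variety $X$ itself. Quotients by $\alpha_p$ were used by Posva \cite{Pos24} to construct other pathological singularities of the minimal model program. Diagonal quotients of a product with an abelian variety go back to Igusa and are a standard source of wild fibers, cf.\ \cite{KU85}.

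Two limitations should be stated. We prove $(*)$ only for the varieties constructed here, and we do not decide whether it holds for all log canonical varieties of given dimension when $p\gg0$. Also, our counterexamples are not Cohen--Macaulay (Remark~\ref{rem:notCM}). So they leave open whether Cohen--Macaulay log canonical singularities of given dimension are DB for $p\gg0$.

\begin{notation}
From now on $k$ is an algebraically closed field of characteristic $p>0$. Schemes are separated and of finite type over $k$, and varieties are integral. For discrepancies we follow \cite{Kol13}. A \emph{non-klt place} of a log canonical variety is a divisor over it with discrepancy $-1$, and its center is a \emph{non-klt center}.

We use the following facts about a finite group scheme $G$. If $G$ acts freely on a quasi-projective scheme $P$, then $P/G$ exists and $P\to P/G$ is a finite flat $G$-torsor. If $G$ acts on $\Spec S$, then $S^G$ is finitely generated and $S$ is finite over it \cite[\S12]{Mum70}. The $G$-modules are the modules over a finite dimensional Frobenius algebra, so injective $G$-modules are projective \cite[I.8]{Jan03}. An action of $\alpha_p^r$ on $\Spec S$ is the same as $r$ commuting $k$-derivations $\delta_i$ of $S$ with $\delta_i^p=0$, and the ring of invariants is their common kernel.

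We also use that a line bundle that becomes trivial on a finite flat cover is torsion, as one sees by taking the norm.
\end{notation}

\section{Du~Bois singularities in positive characteristic}\label{sec:db}

Over $\bC$ the complex $\Om^0_X$ may be computed either from a hyperresolution \cite{DB81,GNPP88} or from the cdh topology, cf.\ \cite{HJ14}. Both recipes make sense over $k$. In order not to depend on a comparison between them, we allow either one.

\begin{defn}\label{def:db}
For a reduced scheme $X$, the symbol $\Om^0_X$ denotes any one of the following complexes, together with the natural morphism $\sO_X\to\Om^0_X$:
\begin{enumerate}
\item[(a)] $\myR\varepsilon_*\sO_{X_\bullet}$, where $\varepsilon\colon X_\bullet\to X$ is a simplicial or cubical hyperresolution;
\item[(b)] $\myR\nu_*\sO_{\cdh}$, where $\nu\colon X_{\cdh}\to X_{\rm Zar}$ is the change of topology and $\sO_{\cdh}$ is the cdh sheafification of the structure sheaf.
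\end{enumerate}
We say that $X$ is \emph{DB} if $\sO_X\to\Om^0_X$ is a quasi-isomorphism for at least one such choice.
\end{defn}

Our negative results hold for every choice. The only property of a hyperresolution that we use is that it is a diagram of smooth schemes over $X$.

Fix $n\geq3$, put $m=np+1$, and let
\[
T_n=k[a,b,z]/(z^p-a^m-b^m),\qquad \Sigma_n=\Spec T_n .
\]
The partial derivatives of the equation are $-a^{np}$, $-b^{np}$ and $0$. Hence the origin $o$ is the only singular point, and $\Sigma_n$ is a normal surface. The ring $T_n$ is free over $k[a,b]$ with basis $1,z,\dots,z^{p-1}$.

Let $i,j\geq1$ be integers with $i+j<n$. Consider the functions
\[
\xi=\frac{z}{a^ib^j},\qquad g=\frac{a^{m-ip}}{b^{jp}},\qquad g'=-\frac{b^{m-jp}}{a^{ip}},
\]
which are regular on $D(ab)$, $D(b)$ and $D(a)$ respectively. They satisfy $g-g'=\xi^p$.

On a reduced scheme $W$ define the sheaf of abelian groups $\sB_W$ by the exact sequence
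\[
0\longrightarrow\sO_W\xrightarrow{\ s\mapsto s^p\ }\sO_W\longrightarrow\sB_W\longrightarrow0 ,
\]
and write $\partial$ for its connecting homomorphism. The functions $g$ and $g'$ glue to a section $\beta$ of $\sB$ over $\Sigma_n\setminus\{o\}$. With a suitable ordering of the cover $\{D(a),D(b)\}$, the class $\partial\beta$ is the \v Cech class $[\xi]$.

\begin{lem}\label{lem:extend}
For every smooth $\Sigma_n$-scheme $W$ (smooth over $k$) there is a section $\beta_W\in H^0(W,\sB_W)$ such that
\begin{enumerate}
\item $\beta_W$ is the pullback of $\beta$ away from the preimage of $o$;
\item $u^*\beta_W=\beta_{W'}$ for every $\Sigma_n$-morphism $u\colon W'\to W$ of smooth schemes.
\end{enumerate}
\end{lem}

\begin{proof}
As $W$ is smooth, $d$ identifies $\sB_W$ with the sheaf $B^1_W$ of locally exact $1$-forms. By the Cartier isomorphism, $F_*\Omega^1_W/B^1_W$ is an extension of a subsheaf of $F_*\Omega^2_W$ by $\Omega^1_W$, so it is torsion-free. Hence a regular $1$-form that is exact at the generic points is a section of $B^1_W$. It is therefore enough to construct compatible regular forms $\theta_W$ that are generically exact and agree with $d\beta$ away from the preimage of $o$.

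We may assume that $W$ is connected. If $W$ maps to $o$, put $\theta_W=0$. Otherwise $a$ and $b$ are not both zero in $k(W)$, and we let $\theta_W$ be the rational form
\[
\theta_W=dg=\frac{a^{(n-i)p}}{b^{jp}}\,da\quad\text{if }b\ne0,\qquad
\theta_W=dg'=-\frac{b^{(n-j)p}}{a^{ip}}\,db\quad\text{if }a\ne0 .
\]
The two expressions agree when both are defined.

Let $w\in W$ and let $v$ be a valuation of $k(W)$ centered at $w$. By symmetry assume that $v(a)\geq v(b)$; in particular $b\neq0$. The form $da$ is regular. So every coefficient $c$ of $\theta_W$ in a basis of $\Omega^1_{W,w}$ satisfies
\[
v(c)\geq(n-i)p\,v(a)-jp\,v(b)\geq(n-i-j)p\,v(b)\geq0 .
\]
Applying this at the points of codimension one shows that $\theta_W$ is regular. If $w$ lies over $o$, then $v(b)>0$, and thus $v(c)>0$. So the section $\theta_W$ of the vector bundle $\Omega^1_W$ vanishes at every point over $o$.

It remains to check (2), where we may assume that $W'$ is connected. If $W'$ does not map to $o$, then $u^*\theta_W$ and $\theta_{W'}$ agree on a dense open set, so they are equal. If $W'$ maps to $o$, then the pullback of $\theta_W$ is a section of $u^*\Omega^1_W$ that vanishes at every point of the reduced scheme $W'$. Hence $u^*\theta_W=0=\theta_{W'}$.
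\end{proof}

The next statement is our obstruction to the DB property. The use of classes such as $[z/ab]$ to relate integral closure to the cohomology of modifications goes back to Lipman and Teissier \cite{LT81}.

\begin{prop}\label{prop:obstruction}
Let $X$ be a reduced affine scheme and $\rho\colon X\to\Sigma_n$ a morphism that has a section. Let $N=\rho^{-1}(o)$. For any choice of $\Om^0_X$, the kernel of
\[
H^2_N(X,\sO_X)\longrightarrow\bH^2_N(X,\Om^0_X)
\]
has dimension at least $\binom{n-1}{2}$. In particular, $\sO_X\to\Om^0_X$ has no left inverse and $X$ is not DB.
\end{prop}

\begin{proof}
Let $U=X\setminus N=D(a)\cup D(b)$. Since $X$ is affine, the boundary map $H^1(U,\sO_U)\to H^2_N(X,\sO_X)$ is an isomorphism. The classes $[z^l/a^ib^j]$ with $0\leq l<p$ and $i,j\geq1$ form a basis of $H^1(\Sigma_n\setminus\{o\},\sO)$. Their pullbacks to $U$ are linearly independent because $\rho$ has a section.

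There are $\binom{n-1}{2}$ pairs $i,j\geq1$ with $i+j<n$. In view of the exact sequence
\[
\bH^1(X,\Om^0_X)\longrightarrow\bH^1(U,\Om^0_X)\longrightarrow\bH^2_N(X,\Om^0_X),
\]
it suffices to show for each such pair that the image of $[\xi]$ in $\bH^1(U,\Om^0_X)$ extends to $X$.

Consider case (a) of Definition~\ref{def:db}. By Lemma~\ref{lem:extend}(2) the sections $\beta_{X_\alpha}$ form a global section $\beta_\bullet$ of $\sB$ on the diagram $X_\bullet$. We obtain a class
\[
\partial\beta_\bullet\in H^1(X_\bullet,\sO_{X_\bullet})=\bH^1(X,\Om^0_X).
\]
Over $U$ the section $\beta_\bullet$ is the pullback of $\beta$. Hence $\partial\beta_\bullet$ restricts to the image of $\partial\beta=[\xi]$.

Consider case (b). By functoriality we may assume that $X=\Sigma_n$. Let $\Sigma'\to\Sigma_n$ be the normalized blow-up of the ideal $(a,b)$, and let $C$ be the reduced fiber over $o$. Then $\Sigma'$ is the union of the two charts $U_a$ and $U_b$ on which this ideal is generated by $a$ and by $b$ respectively.

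On $U_a\cap U_b$ the function $a/b$ is a unit, so $\xi^p=g-g'$ is a multiple of $b$. By normality $\xi$ is regular on $U_a\cap U_b$, and it vanishes along $C$. Thus $\xi$ defines a class in $H^1(\Sigma',\sO_{\Sigma'})$ whose restriction to $C$ is zero. The Mayer--Vietoris sequence of an abstract blow-up \cite[12.1]{SV00},
\[
H^1_{\cdh}(\Sigma_n,\sO)\longrightarrow H^1_{\cdh}(\Sigma',\sO)\oplus H^1_{\cdh}(o,\sO)\longrightarrow H^1_{\cdh}(C,\sO),
\]
shows that its image in $H^1_{\cdh}(\Sigma',\sO)$ comes from $H^1_{\cdh}(\Sigma_n,\sO)=\bH^1(\Sigma_n,\Om^0_{\Sigma_n})$. Since $\Sigma'\to\Sigma_n$ is an isomorphism over $U$, this is the required extension.
\end{proof}

\section{Cones over abelian fibrations}\label{sec:cones}

By Proposition~\ref{prop:obstruction}, our task is to exhibit $\Sigma_n$ as a retract of a log canonical variety. We will do this for a general quotient $V/G$. The point is that the action of $G$ becomes free after taking the product with an abelian variety, and this does not change the canonical class.

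\begin{defn}\label{def:adm}
An action of a finite group scheme $G$ on the underlying variety of an abelian variety $A$ is \emph{admissible} if $\dim A\geq1$, the action is free, and the canonical bundle of $B=A/G$ is torsion.
\end{defn}

Note that $B$ is smooth and projective, because $q\colon A\to B$ is finite and faithfully flat.

\begin{const}\label{const}
Fix an admissible action of $G$ on $A$. Fix also an arbitrary action of $G$ on a smooth affine variety $V=\Spec S$ with $\omega_V\simeq\sO_V$. The diagonal action on $V\times A$ is free. Put
\[
\Sigma=\Spec S^G,\qquad Z=(V\times A)/G,
\]
and let $f\colon Z\to\Sigma$ and $h\colon Z\to B$ be the induced morphisms. Choose a very ample line bundle $\sL_0$ on $B$, put $\sL=h^*\sL_0$, and define
\[
Y=\Spec_Z\bigoplus_{l\geq0}\sL^l,\qquad R=\bigoplus_{l\geq0}H^0(Z,\sL^l),\qquad X=\Spec R .
\]
We identify $Z$ with the zero section of $\tau\colon Y\to Z$, and we denote the natural morphism $Y\to X$ by $\pi$.
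\end{const}

\begin{lem}\label{lem:Z}
In the situation of Construction~\ref{const}:
\begin{enumerate}
\item $h$ is smooth and affine, and $Z$ is a smooth variety;
\item $f$ is projective, $\sL$ is ample, and $H^0(Z,\sO_Z)=S^G$;
\item $\omega_Z$ is torsion;
\item if $G$ is a subgroup scheme of $A$ acting by translations, and $\omega_V$ has a $G$-invariant generator, then $\omega_Z\simeq\sO_Z$.
\end{enumerate}
\end{lem}

\begin{proof}
The natural map $V\times A\to Z\times_BA$ is a morphism of $G$-torsors over $Z$, hence an isomorphism. So the faithfully flat base change $q$ turns $h$ into the projection $V\times A\to A$. This shows that $h$ is smooth and affine. As $Z$ is also irreducible, (1) follows.

The morphism $V\times A\to\Sigma\times B$ is finite and factors through the finite surjection $V\times A\to Z$. Hence $(f,h)\colon Z\to\Sigma\times B$ is finite. Moreover, $H^0(Z,\sO_Z)=H^0(V\times A,\sO)^G=S^G$. This gives (2).

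We have $\omega_Z\simeq\omega_{Z/B}\otimes h^*\omega_B$. The pullback of $\omega_{Z/B}$ to $V\times A$ is $\omega_{V\times A/A}$, which is equivariantly isomorphic to the pullback of $\omega_V$. So it is trivial, and (3) follows. In the situation of (4), $B$ is an abelian variety, and the invariant generator descends to a generator of $\omega_{Z/B}$.
\end{proof}

\begin{prop}\label{prop:lc}
The scheme $X$ is a normal affine variety of dimension $\dim V+\dim A+1$. It contains $\Sigma$ as a closed subvariety and retracts onto it. The morphism $\pi$ is a log resolution with exceptional set $Z=\pi^{-1}\Sigma$. Furthermore, $K_X\sim_\bQ0$ and
\begin{equation}\label{eq:crepant}
K_Y+Z=\pi^*K_X .
\end{equation}
Consequently $X$ is log canonical, $Z$ is its only non-klt place, and $\Sigma$ is its only non-klt center. If $\omega_Z\simeq\sO_Z$, then $K_X\sim0$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:Z}(2), $R$ is a finitely generated algebra over $R_0=S^G$. It is a normal domain, since it is the ring of global functions on the smooth variety $Y$. The ideal $R_+=\bigoplus_{l>0}R_l$ defines $\Sigma\subset X$, and the inclusion $R_0\subset R$ gives the retraction.

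As for any cone over an ample line bundle \cite[8.8]{EGA2}, $\pi$ is projective, restricts to $f$ on the zero section, and induces an isomorphism $Y\setminus Z\simeq X\setminus\Sigma$. The codimension of $\Sigma$ is $\dim A+1\geq2$, so $Z$ is exceptional.

We have $\omega_{Y/Z}\simeq\tau^*\sL\simeq\sO_Y(-Z)$, and therefore $\omega_Y(Z)\simeq\tau^*\omega_Z$. Let $r$ be the order of $\omega_Z$, and write $r(K_Y+Z)=\operatorname{div}_Y(\varphi)$ for a rational function $\varphi$. Pushing forward gives $rK_X=\operatorname{div}_X(\varphi)$. This proves $rK_X\sim0$ and \eqref{eq:crepant}.

Finally, $Z$ is a smooth divisor on the smooth variety $Y$. So every divisor that is exceptional over $Y$ has non-negative discrepancy with respect to $(Y,Z)$ \cite[2.11]{Kol13}. The remaining assertions now follow from \eqref{eq:crepant}.
\end{proof}

\section{A vanishing theorem}\label{sec:van}

Taking $G$-invariants is not an exact functor, and this is what allows $\Sigma$ to be so singular. The next theorem shows that the failure of exactness affects only the part of degree zero.

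\begin{thm}\label{thm:vanishing}
In the situation of Construction~\ref{const} one has $H^i(Z,\sL^l)=0$ for all $i>0$ and $l>0$. Consequently
\[
\pi_*\sO_Y(-Z)=\sI_{\Sigma\subseteq X}\qquad\text{and}\qquad\myR^i\pi_*\sO_Y(-Z)=0\quad\text{for }i>0 .
\]
\end{thm}

\begin{proof}
Choose a finite affine open cover of $B$. Let $C^0\to\dots\to C^s$ be the alternating \v Cech complex of $q^*\sL_0^l$ for the induced cover of $A$. It is a complex of $G$-modules.

Each $C^t$ is a finite direct sum of modules of sections of an equivariant line bundle on an affine $G$-torsor. By faithfully flat descent, the functor $M\mapsto(M\otimes_kC^t)^G$ is exact on $G$-modules. For $M$ finite dimensional, $\operatorname{Hom}_G(M,C^t)=(M^\vee\otimes_kC^t)^G$. By Baer's criterion $C^t$ is an injective $G$-module, and hence also a projective one.

An ample line bundle on an abelian variety has no higher cohomology in any characteristic \cite[\S16]{Mum70}. So the sequence
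\[
0\longrightarrow H^0(A,q^*\sL_0^l)\longrightarrow C^0\longrightarrow\dots\longrightarrow C^s\longrightarrow0
\]
is exact. Since the $C^t$ are projective, descending induction shows that it is split exact as a sequence of $G$-modules. It therefore remains exact after applying $(S\otimes_k-)^G$.

The complex $(S\otimes_kC^\bullet)^G$ is the \v Cech complex of $\sL^l$ for the induced cover of $Z$, and this cover is affine by Lemma~\ref{lem:Z}(1). This proves the first assertion. The others follow because $X$ is affine and
\[
H^i(Y,\sO_Y(-Z))=\bigoplus_{l>0}H^i(Z,\sL^l).\qedhere
\]
\end{proof}

\section{Non-klt centers in positive characteristic}\label{sec:centers}

To apply these results we need a supply of admissible actions. The second part of the next lemma adapts the standard proof of the theorem of Auslander and Kuranishi \cite{AK57} that every finite group is the holonomy group of a compact flat manifold.

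\begin{lem}\label{lem:admissible}
The group schemes $\alpha_p^r$, and all finite groups, have admissible actions.
\end{lem}

\begin{proof}
For the trivial group take any elliptic curve. The kernel of Frobenius on a supersingular elliptic curve $E$ is $\alpha_p$. So for $r\geq1$ the group scheme $\alpha_p^r$ acts on $E^r$ by translations, and the quotient is an abelian variety.

Let $G\neq1$ be a finite group and $E$ an ordinary elliptic curve. Then $E(k)$ has points of every prime order, including $p$. For each subgroup $H\subseteq G$ of prime order choose an embedding $\iota_H\colon H\to E(k)$, and let
\[
A_H=\{\phi\colon G\to E\ \mid\ \phi(\eta\gamma)=\iota_H(\eta)+\phi(\gamma)\text{ for all }\eta\in H,\ \gamma\in G\}.
\]
This variety is isomorphic to $E^{[G:H]}$, and $G$ acts on it by $(\gamma\cdot\phi)(\gamma')=\phi(\gamma'\gamma)$. For $\eta\in H$ we have $(\eta\cdot\phi)(1)=\iota_H(\eta)+\phi(1)$, so $H$ has no fixed point on $A_H$.

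Hence no subgroup of prime order has a fixed point on $A=\prod_HA_H$, which means that $G$ acts freely on $A$. The quotient map is \'etale, so $\omega_{A/G}$ is torsion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centers}]
Write $V=\Spec S$. By Lemma~\ref{lem:admissible}, Proposition~\ref{prop:lc} and Theorem~\ref{thm:vanishing}, it is enough to show that $\sO(\Sigma)=S^G$, where $G$ is a finite group or $\alpha_p^r$. In the first case of the theorem this is the assumption.

In the second case let $t_1,\dots,t_r$ be a $p$-basis of $k(V)$ over $k(\Sigma)$. The derivations $\partial/\partial t_i$ commute, their $p$-th powers vanish, and their common kernel is $k(\Sigma)$. Choose $0\ne c\in S$ such that all the $\delta_i=c^p\,\partial/\partial t_i$ preserve $S$. Since $c^p$ is killed by every derivation, the $\delta_i$ still commute and satisfy $\delta_i^p=0$. They define an action of $\alpha_p^r$ with ring of invariants $S\cap k(\Sigma)$. This ring equals $\sO(\Sigma)$, because $\Sigma$ is normal.
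\end{proof}

\section{Log canonical singularities that are not DB}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that $m=np+1$. Consider the derivation
\[
\delta=y^{np}\frac{\partial}{\partial x}-x^{np}\frac{\partial}{\partial y}
\]
of $k[x,y]$. Its coefficients are $p$-th powers. Hence $\delta^p=0$ and $\delta$ has divergence zero. So $\delta$ defines an action of $\alpha_p$ on $\bA^2$ that preserves $dx\wedge dy$.

The polynomials
\[
a=x^p,\qquad b=y^p,\qquad z=x^m+y^m
\]
are killed by $\delta$ and generate a subring isomorphic to $T_n$. The field $k(x,y)$ has degree $p$ over $k(a,b,z)$, and $\delta\neq0$. So the ring $\ker\delta$ has fraction field $k(a,b,z)$. It is integral over the normal ring $T_n$, and therefore $\ker\delta=T_n$.

Let $G=\alpha_p$ act on $V=\bA^2\times\bA^{d-4}$ through the first factor, and on a supersingular elliptic curve $A=E$ by translations. Apply Construction~\ref{const}. Then
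\[
\Sigma=\Sigma_n\times\bA^{d-4}\qquad\text{and}\qquad\dim X=(d-2)+1+1=d .
\]

(1) By Lemma~\ref{lem:Z}(4) and Proposition~\ref{prop:lc}, $X$ is log canonical, $K_X\sim0$, and $E_{\rm lc}=Z$. So $(*)$ holds by Theorem~\ref{thm:vanishing}.

Now let $k=\overline{\bF}_p$. Since $\Sigma$ has codimension two,
\[
\Cl(X)=\Pic(Y\setminus Z)=\Pic(Z)/\langle\sL\rangle .
\]
The pullback $\Pic(Z)\to\Pic(V\times E)=\Pic(E)$ has torsion kernel and sends $\sL$ to a line bundle of positive degree. The group $\Pic^0(E)$ is torsion. Hence $\Cl(X)$ is torsion.

(2) The composition $X\to\Sigma\to\Sigma_n$ has a section, so Proposition~\ref{prop:obstruction} applies.

(3) Let $J=(a,b)\subset\sO(X)$. We have $z^p=a^m+b^m\in(J^n)^p$, so $z$ is integral over $J^n$. If $z$ belonged to $J$, then restriction to $\Sigma_n$ would give $z\in(a,b)T_n$. This is impossible, because $z$ is part of a basis of $T_n$ over $k[a,b]$.
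\end{proof}

\begin{rem}\label{rem:notCM}
The variety $X$ is not Cohen--Macaulay. Suppose that it is. Since $\omega_X\simeq\sO_X$ and $\omega_Y\simeq\sO_Y(-Z)$, Grothendieck duality and Theorem~\ref{thm:vanishing} give
\[
\myR\pi_*\sO_Y\simeq\myR\mathcal Hom_X(\sI_{\Sigma\subseteq X},\omega_X).
\]
Hence $\myR^1\pi_*\sO_Y\simeq\mathcal Ext^2_X(\sO_\Sigma,\omega_X)\simeq\omega_\Sigma$. In particular $H^1(Z,\sO_Z)=H^1(Y,\sO_Y)$ is a torsion-free $\sO(\Sigma)$-module.

On the other hand, with $S=\sO(V)$, descent along $V\times E\to Z$ embeds
\[
H^1(\alpha_p,S)=\ker(\delta^{p-1})/\delta S
\]
in $H^1(Z,\sO_Z)$. The class of $1$ is non-zero, because $\delta S\subseteq(x,y)$. It is killed by $b^n=\delta x$. This is a contradiction.
\end{rem}

\end{document}
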